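\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\per}{\operatorname{per}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Coloring the plane with a long interval of forbidden distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(G_{[1,b]})$ be the least number of colors in a coloring of the plane in which no two points of one color are at a distance from $[1,b]$. We prove that $cb^2\le\chi(G_{[1,b]})\le c(b+2)^2$ for every $b\ge2$, where $2c/\sqrt3$ is the least number of sets of diameter $1$ per unit area needed to cover the plane. This answers a question of Kloeckner. An explicit lower bound, proved without computer search, determines the chromatic number on two new intervals, where it equals $16$ and $25$. The first was conjectured by Parts. The hexagonal colorings that are optimal there are not optimal for large $b$. Finally, we show that $11$ colors suffice for some $b>\sqrt3$, which answers a question of Chybowska-Sok\'o\l{}, Junosza-Szaniawski and W\k{e}sek.\\
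keywords: coloring, distance graphs, Hadwiger--Nelson problem, packing and covering\\
MSC Classification: 05C15, 05C62, 52C15
\end{abstract}

\section{Introduction}\label{sec:intro}

How fast does the number of colors needed for the plane grow when a whole interval of distances is forbidden? For $b\ge1$, let $G_{[1,b]}$ be the graph on $\RR$ in which two points are adjacent when their distance lies in $[1,b]$. The case $b=1$ is the Hadwiger--Nelson problem. Its lower bound was raised to $5$ by de Grey \cite{deGrey} and recently to $6$ \cite{OpenAI}, while the upper bound is still $7$.

For $b>1$ some exact values are known. Exoo \cite{Exoo} found an interval of values of $b$ on which the chromatic number is $7$. Chybowska-Sok\'o\l{}, Junosza-Szaniawski and W\k{e}sek \cite{CJW} enlarged it and found an interval with the value $9$. Parts \cite{Parts} added the values $8$, $12$ and $13$, and Voronov \cite{Voronov} showed that $7$ colors are necessary for all $b>1$. The last two papers give the following picture, with rounded endpoints.
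\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$b\in$&$(1,\sqrt7/2]$&$[1.388,1.444]$&$[1.527,\sqrt3]$&$[1.942,2]$&$[2.150,\sqrt{19}/2]$\\\hline
$\chi(G_{[1,b]})$&$7$&$8$&$9$&$12$&$13$\\\hline
\end{tabular}
\end{center}
Except in the first column, the lower bounds come from finite graphs checked by computer, and this method becomes expensive as $b$ grows. Parts conjectured that there are similar intervals for $14$, $15$ and $16$.

The known colorings for large $b$ use tilings by hexagons \cite{Exoo,Ivanov,GJSW,CJW,dGP}. The basic example is the following.

\begin{theorem}[Ivanov \cite{Ivanov} for $r=3,4$; Grytczuk, Junosza-Szaniawski, Sok\'o\l{}, W\k{e}sek \cite{GJSW}]\label{thm:square}
If $r$ is an integer and $1\le b\le\frac{\sqrt3}{2}(r-1)$, then $\chi(G_{[1,b]})\le r^2$.
\end{theorem}

Kloeckner \cite{Kloeckner} noted that the lower and upper limits of $\chi(G_{[1,b]})/b^2$ lie between $\pi/\sqrt{12}\approx0.907$ and $4/3$. He asked for their values and whether they coincide, and he guessed that $4/3$ can be improved.

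We show that this is the same question as an old covering problem of Lenz \cite{Lenz}, see also \cite[Section 11.1]{BMP}. Let $\nu(L)$ be the least number of sets of diameter at most $1$ that cover a square of side $L$, and put
\[
\tau=\lim_{L\to\infty}\frac{\nu(L)}{L^2},\qquad c=\frac{\sqrt3}{2}\,\tau .
\]

\begin{theorem}\label{thm:asym}
For every $b\ge2$,
\[
c\,b^2\le\chi(G_{[1,b]})\le c\,(b+2)^2 .
\]
Moreover, $1.259<c\le10\sqrt3/13<1.3324$.
\end{theorem}

Regular hexagons give $c\le4/3$. The smaller bound $10\sqrt3/13$ comes from a recent counterexample to the Heppes--Lenz conjecture \cite{HL}: a periodic tiling by polygons of diameter $1$ whose mean area is $13/20$. That construction is not ours, and we do not determine $c$ exactly.

Our second result concerns moderate values of $b$. There we can keep the terms of lower order, and the resulting bound meets Theorem~\ref{thm:square} twice.

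\begin{theorem}\label{thm:exact}\
\begin{enumerate}
\item $\chi(G_{[1,b]})=16$ for $b\in[2.573,\,3\sqrt3/2]\approx[2.573,\,2.598]$.
\item $\chi(G_{[1,b]})=25$ for $b\in[3.463,\,2\sqrt3]\approx[3.463,\,3.464]$.
\end{enumerate}
\end{theorem}

So $r^2$ colors are optimal at $b=\frac{\sqrt3}{2}(r-1)$ for $r=3,4,5$. By Theorem~\ref{thm:asym}, this fails for all large $r$.

The authors of \cite{CJW} also asked whether two additional colors allow any $b$ beyond the value $\sqrt3$ reached with nine. The search in \cite{Parts} found no such coloring. We construct one.

\begin{theorem}\label{thm:eleven}
There is $b>\sqrt3$ such that $\chi(G_{[1,b]})\le11$.
\end{theorem}

\subsection{Our approach}

For $b\ge2$ every color class splits into small clusters that lie far apart. The clusters of one color form a packing, and the clusters of all colors form a covering. We prove one inequality for each of these two facts, both in terms of the number of clusters and their total perimeter.

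The packing inequality is in the tradition of Fejes T\'oth \cite{FT} and Groemer \cite{Groemer}. Their results do not apply directly, because clusters need not be connected and their convex hulls can be closer than $b$. For the covering inequality we pass to a tiling by convex polygons, using a theorem of Capoyleas, Rote and Woeginger \cite{CRW}. Combining Euler's formula with the largest area of an $n$-gon of given diameter is a known idea, see \cite{CSS}. It is not strong enough for $25$ colors, so we add a term that couples each tile with its neighbors. The upper bound in Theorem~\ref{thm:asym} is an averaging argument. An analogous relation between packing density and coloring of point sets was found by McDiarmid and Reed \cite{MR}.

Sections~\ref{sec:lower} and~\ref{sec:cover} contain the lower bounds, and Section~\ref{sec:upper} contains the colorings.

\section{Preliminaries}\label{sec:prelim}

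Colorings are arbitrary: no measurability is assumed. We write $D$ for the closed unit disc, $|X|$ for the area of $X$, and $\per K$ for the perimeter of a compact convex set $K$. The perimeter of a segment is twice its length. If $K$ has diameter at most $1$, then
\begin{equation}\label{eq:basic}
\per K\le\pi\qquad\text{and}\qquad |K|\le\frac{(\per K)^2}{4\pi}\le\frac{\per K}{4}\le\frac\pi4 .
\end{equation}
Since $\nu(L)\le\lceil L/\ell\rceil^2\nu(\ell)$ for all $\ell>0$, the limit $\tau$ exists and $\nu(L)\ge\tau L^2$ for every $L$.

\begin{lemma}\label{lem:clusters}
Let $b\ge2$, fix a proper coloring of $G_{[1,b]}$ with finitely many colors, and let $S$ be a closed square. Then $S$ is the union of finitely many nonempty compact sets of diameter at most $1$, called \emph{clusters}. Each cluster has a color, and distinct clusters of the same color are at distance at least $b$.
\end{lemma}
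\begin{proof}
Call two points of $S$ equivalent if they have the same color and their distance is less than $1$. If $x$ and $z$ are both equivalent to $y$, then $|x-z|<2\le b$, so $|x-z|<1$. Hence this is an equivalence relation. Inequivalent points of the same color are at distance greater than $b$, so there are finitely many classes. Take their closures.
\end{proof}

We use two published results. The first is the separation theorem for clusterings, together with the perimeter estimate that accompanies it.

\begin{theorem}[Capoyleas, Rote, Woeginger \cite{CRW}]\label{thm:crw}
Let $X,Y\subseteq\RR$ be finite sets of diameter at most $1$ whose convex hulls have a common interior point. Then $X\cup Y$ can be partitioned into two (possibly empty) sets $X',Y'$ of diameter at most $1$ with
\[
\per\conv X'+\per\conv Y'<\per\conv X+\per\conv Y .
\]
\end{theorem}

\begin{theorem}[Graham \cite{Graham}]\label{thm:graham}
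A convex polygon with at most six vertices and diameter at most $1$ has area at most $0.674981\ldots<0.675$.
\end{theorem}

\section{Lower bounds for the chromatic number}\label{sec:lower}

We begin with the clusters of a single color. The first lemma says that the gaps between their neighborhoods are at least as large as in the densest packing of discs.

\begin{lemma}\label{lem:gaps}
Let $b\ge2$, and let $C_1,\dots,C_N$ be nonempty compact sets of diameter at most $1$ at pairwise distances at least $b$. Then
\[
\Big|\bigcup_i\Big(C_i+\frac{b}{\sqrt3}D\Big)\Big|\ \ge\ \sum_i\Big|C_i+\frac b2D\Big|+N\Big(\frac{\sqrt3}{2}-\frac\pi4\Big)b^2 .
\]
\end{lemma}
\begin{proof}
By approximation we may assume that the sets $C_i$ are finite. Take $t\in(b/2,b/\sqrt3)$ such that no two circles of radius $t$ centered in $\bigcup_iC_i$ are tangent and no three have a common point. This excludes finitely many $t$. Put
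\[
U_i=C_i+tD,\qquad U=\bigcup_iU_i,\qquad \beta=2\arcsin\frac{b}{2t}\in\Big(\frac{2\pi}3,\pi\Big).
\]
Since $t>1$, each $U_i$ is star-shaped and is a topological disc. No point lies in three of the sets $U_i$, because three points at pairwise distances at least $b$ do not fit in a disc of radius less than $b/\sqrt3$.

The boundary of $U$ consists of closed curves made of circular arcs. At a corner $z$ between the circles centered at $p$ and $q$, the curve turns against the direction of the arcs by the angle $\angle pzq$. Call the corner \emph{mixed} if $p$ and $q$ lie in different sets $C_i$. The angle is then at least $\beta$.

Consider a boundary curve with $m$ mixed corners. If it is the outer boundary of a component of $U$, its length divided by $t$ is at least
\[
m\beta+2\pi\ge(m+2)(3\beta-2\pi).
\]
If it bounds a hole, its length divided by $t$ is at least
\[
\max(0,m\beta-2\pi)\ge(m-2)(3\beta-2\pi).
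\]
The last inequality is trivial for $m\le2$, and for $m\ge3$ it reduces to $(m-3)(2\pi-2\beta)\ge0$. Hence the length of $\partial U$ is at least $t(M+2e)(3\beta-2\pi)$, where $M$ is the number of mixed corners and $e$ is the Euler characteristic of $U$.

No $U_i$ contains another one, as $t<b$. So every component of an intersection $U_i\cap U_j$ has at least two points of $\partial U_i\cap\partial U_j$ on its boundary. These points lie in no third set, so they are mixed corners. There are therefore at most $M/2$ such components, each of Euler characteristic at most $1$. Inclusion--exclusion gives $e\ge N-M/2$. Thus the length of $\partial U$ is at least $2Nt(3\beta-2\pi)$.

Now $2t(3\beta-2\pi)$ is the length of the part of a circle of radius $t$ that lies in the concentric regular hexagon of width $b$. Its integral over $b/2<t<b/\sqrt3$ is $(\sqrt3/2-\pi/4)b^2$. The length of $\partial U$ is the derivative of $|U|$ with respect to $t$, and the sets $C_i+\frac b2D$ overlap only in a null set. The lemma follows by integration.
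\end{proof}

Steiner's formula can overestimate the area of a neighborhood of a disconnected set. The next lemma bounds the error.

\begin{lemma}\label{lem:steiner}
Let $b\ge2.5$ and $\varepsilon=0.35/b$. Let $C$ be a nonempty compact set of diameter at most $1$, and let $P=\per\conv C$. Then
\[
\Big|C+\frac b2D\Big|\ \ge\ |C|+\frac b2P+\frac\pi4b^2-\varepsilon\Big(\frac\pi4-|C|\Big).
\]
\end{lemma}
\begin{proof}
Put $K=\conv C$ and $\rho=b/2$. Let $\Delta$ be the area of $(K+\rho D)\setminus(C+\rho D)$. By Steiner's formula,
\[
|C+\rho D|=|K|+\rho P+\pi\rho^2-\Delta .
\]
The set $\partial K\setminus C$ is a union of open segments with endpoints in $C$, which we call \emph{chords}. If $K$ is a segment, its two sides are counted separately.

Since $K\subseteq C+\rho D$, every point counted by $\Delta$ lies on the outer normal segment of length $\rho$ at some point $x$ of a chord. The part of this segment outside $C+\rho D$ is a final piece, of length $\delta(x)$ say. If $d(x)\le1/2$ is the distance from $x$ to the nearer end of its chord, then
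\[
\delta(x)\le\rho-\sqrt{\rho^2-d(x)^2}\le\frac{1.05\,d(x)^2}{b}\le\frac{d(x)}4 .
\]
A chord of length $s\le1$ thus contributes at most $1.05s^3/(12b)\le0.0875s/b$ to $\Delta$. Since $P\le\pi$, we get $\Delta\le\varepsilon\pi/4$.

Let $r$ be the inradius of $K$. We claim that
\begin{equation}\label{eq:recover}
|K|\ge|C|+\min(1,4r)\,\Delta .
\end{equation}
Assume $r>0$, and join the center of an inscribed disc to each chord. The resulting triangles lie in $K$ and have disjoint interiors. Their angles at the ends of the chords have sine at least $r$. Hence each triangle contains the inner normal segment of length $r\,d(x)$ at each point $x$ of its chord, and $r\,d(x)\ge\min(1,4r)\,\delta(x)$. The inner normal at $x$ contains no point of $C$ at depth less than $\delta(x)$, by the definition of $\delta(x)$. Integration along the chords gives \eqref{eq:recover}.

Finally, $|C|\le|K|\le rP\le\pi r$ and $|C|\le\pi/4$, so $1-\min(1,4r)\le1-4|C|/\pi$. Therefore $|K|-\Delta\ge|C|-\varepsilon(\pi/4-|C|)$.
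\end{proof}

The inequality for all colors together is proved in Section~\ref{sec:cover}.

\begin{proposition}\label{prop:cover}
If a square of side $L$ is covered by $N$ compact convex sets of diameter at most $1$ and total perimeter $\Pi$, then
\[
L^2\le0.45\,N+0.0756\,\Pi .
\]
\end{proposition}

\begin{theorem}\label{thm:lower}
The following bounds hold:
\begin{enumerate}
\item $\chi(G_{[1,b]})\ge cb^2$ for $b\ge2$;
\item $\chi(G_{[1,b]})\ge1.3425\,b^2+2b+1-0.08/b$ for $2.5\le b\le3.463$;
\item $\chi(G_{[1,b]})\ge1.259\,b^2+2.28\,b+1$ for $b\ge3.47$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a proper $k$-coloring, and let $C_1,\dots,C_N$ be the clusters in a square of side $L$. Apply Lemma~\ref{lem:gaps} to each color and add the results. This gives
\begin{equation}\label{eq:sum}
k(L+2b)^2\ge\sum_{i=1}^N\Big|C_i+\frac b2D\Big|+N\Big(\frac{\sqrt3}2-\frac\pi4\Big)b^2 .
\end{equation}
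Each term of the sum is at least $\pi b^2/4$, and $N\ge\nu(L)\ge\tau L^2$. Letting $L\to\infty$ proves part 1.

Now let $b\ge2.5$, and put
\[
n=\frac N{L^2},\quad s=\frac1{L^2}\sum_i\per\conv C_i,\quad \rho=\frac b2,\quad \varepsilon=\frac{0.35}{b},\quad \gamma=\frac{\sqrt3}2b^2-\frac{\pi\varepsilon}4 .
\]
Since $\sum_i|C_i|\ge L^2$, inequality \eqref{eq:sum} and Lemma~\ref{lem:steiner} give
\begin{equation}\label{eq:lp}
k(1+2b/L)^2\ge1+\varepsilon+\rho s+\gamma n .
\end{equation}
By Proposition~\ref{prop:cover} and \eqref{eq:basic},
\[
0.45\,n+0.0756\,s\ge1,\qquad 4\le s\le\pi n .
\]
The ratio $\gamma/\rho$ increases with $b$. Evaluating it at $b=3.463$ and $b=3.47$ shows that $\rho\ge0.168\gamma$ in part 2 and $\rho\le0.168\gamma$ in part 3.

In part 2 we therefore have
\[
\rho s+\gamma n=\frac{\gamma}{0.45}(0.45n+0.0756s)+(\rho-0.168\gamma)s\ge2b+1.5502\,\gamma .
\]
In part 3 put $\mu=(\gamma+\pi\rho)/(0.45+0.0756\pi)$. Then $0.0756\mu\ge\rho$, and
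\[
\rho s+\gamma n=\mu(0.45n+0.0756s)+(0.0756\mu-\rho)(\pi n-s)\ge\mu .
\]
Substitute these bounds in \eqref{eq:lp} and let $L\to\infty$. The first gives part 2. The second gives
\[
k\ge1.2596\,b^2+2.284\,b+1-0.05/b,
\]
which implies part 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The bound in part 2 of Theorem~\ref{thm:lower} exceeds $15.002$ at $b=2.573$ and exceeds $24.002$ at $b=3.463$. The chromatic number is an integer and does not decrease with $b$. The matching upper bounds are the cases $r=4$ and $r=5$ of Theorem~\ref{thm:square}.
\end{proof}

\section{Coverings of a square}\label{sec:cover}

In this section we prove Proposition~\ref{prop:cover}. The main step is an inequality for a single polygon.

Let $z_1,\dots,z_n$, with $n\ge3$, be the vertices of a closed polygon, with indices taken modulo $n$. Let $A$ be its signed area, $\ell_j=|z_{j+1}-z_j|$ its side lengths, and $P=\sum_j\ell_j$. Let $Q$ be the sum of the signed areas of the $n$ quadrilaterals $z_{j-1}z_jz_{j+1}z_{j+2}$. Identify $\RR$ with $\mathbb C$, and write $z_j=\sum_{k=0}^{n-1}a_ke^{ijx_k}$ with $x_k=2\pi k/n$. The shoelace formula and the identity $3\sin x-\sin3x=4\sin^3x$ give
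\begin{equation}\label{eq:fourier}
\begin{gathered}
A=\frac n2\sum_k|a_k|^2\sin x_k,\qquad Q=2n\sum_k|a_k|^2\sin^3x_k,\\
\sum_j\ell_j^2=2n\sum_k|a_k|^2(1-\cos x_k).
\end{gathered}
\end{equation}
Put $\kappa_n=\frac14\cot(\pi/n)$. Since $\sin x_k\le4\kappa_n(1-\cos x_k)$, every closed polygon satisfies the discrete Wirtinger inequality
\begin{equation}\label{eq:wirt}
A\le\kappa_n\sum_j\ell_j^2 .
\end{equation}

Below, convex polygons are oriented counterclockwise, and their lists of vertices may contain repeated points and points with a straight angle. For such a polygon $Q\ge0$, and the isoperimetric inequality for $n$-gons says that $A\le\kappa_nP^2/n$.

The following lemma is a form of Reinhardt's bound on the perimeter \cite{Reinhardt}. For $y=2\sin t\in(0,1]$ with $0<t\le\pi/6$, put $h(y)=\pi\sin t/t$.

\begin{lemma}\label{lem:reinhardt}
Consider a convex polygon of diameter at most $1$ with $P>0$, and let $y=\sum_j\ell_j^2/P$. Then $P/n\le y\le1$ and $P\le h(y)$. Moreover,
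\begin{equation}\label{eq:h}
3\le h(y)\le\pi-\frac{y^2}8,\qquad h'(y)\le-\frac{y}{12}\,h(y)\qquad(0<y\le1).
\end{equation}
\end{lemma}
\begin{proof}
The bounds on $y$ are clear. The difference body of the polygon lies in $D$, and its boundary consists of two segments of each length $\ell_j$. The outer half-strips perpendicular to these segments have disjoint interiors. The half-strip on a segment of length $\ell$ cuts an arc of length at least $2\arcsin(\ell/2)$ from $\partial D$. Hence $\sum_j2\arcsin(\ell_j/2)\le\pi$.

The function $2\arcsin(\ell/2)/\ell$ is convex, since its power series has nonnegative coefficients. Jensen's inequality with weights $\ell_j/P$ gives $P\cdot2\arcsin(y/2)/y\le\pi$, that is, $P\le h(y)$. Finally,
\[
-\frac{h'(y)}{h(y)}=\frac{1/t-\cot t}{2\cos t}\ge\frac t6\ge\frac y{12}.
\]
As $h(1)=3$ and $h(y)\to\pi$ for $y\to0$, the remaining bounds in \eqref{eq:h} follow.
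\end{proof}

\begin{lemma}\label{lem:polygon}
Consider a convex polygon of diameter at most $1$ with $n$ listed vertices and $P>0$. Let $R$ be a number with $R\le n/2$ and $A+R\le n\kappa_n$. Put $\eta=0.0756$. Then
\[
\Phi:=A+\frac{R-Q}{20}-\eta P\ \le\ 0.45+0.092\,(n-6).
\]
\end{lemma}
\begin{proof}
For $n\ge10$ we use $Q\ge0$ and \eqref{eq:basic}:
\[
\Phi\le\Big(\frac14-\eta\Big)\pi+\frac n{40}<0.548+\frac n{40}<0.45+0.092(n-6).
\]

For $n\le9$ we have $A+R\le g$, where $g=n\kappa_n$ for $n\le7$ and $g=n/2+\pi/4$ for $n=8,9$. Take $u$ and $v$ from Table~\ref{tab:const}. Direct evaluation shows that
\[
\sin^3x_k\ge\frac u4\sin x_k-v(1-\cos x_k)\qquad(k=0,\dots,n-1).
\]
By \eqref{eq:fourier}, this gives $Q\ge uA-v\sum_j\ell_j^2=uA-vyP$. Together with $A\le\kappa_nP^2/n$ we obtain
\[
\Phi\le F(P,y):=BP^2+\Big(\frac{vy}{20}-\eta\Big)P+\frac g{20},\qquad B=\frac{19-u}{20}\cdot\frac{\kappa_n}n .
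\]

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&$u$&$v$&$B\approx$&bound on $\Phi$&$0.45+0.092(n-6)$\\\hline
3&3&0&0.038490&0.142&0.174\\
4&4&0&0.046875&0.258&0.266\\
5&4.31&0.239&0.050548&0.35792&0.358\\
6&3&0&0.057735&0.439&0.450\\
7&2.821&0.1956&0.059993&0.54198&0.542\\
8&2.585&0.354&0.061921&0.6332&0.634\\
9&2.32&0.47&0.063650&0.690&0.726\\\hline
\end{tabular}
\caption{Constants in the proof of Lemma~\ref{lem:polygon}. The bounds on $\Phi$ are rounded up.}
\label{tab:const}
\end{table}

It remains to justify the fifth column of the table. The function $F$ is convex in $P$, and $F(0,y)=g/20$ is smaller than the listed bound in every row. So only the largest admissible $P$ matters, and
\[
\Phi\le\max\{g/20,\,G(y)\},\qquad\text{where } G(y)=F(h(y),y).
\]
Put $y_n=2\sin(\pi/2n)$, so that $h(y_n)=ny_n$. Lemma~\ref{lem:reinhardt} gives $P\le\min(ny,h(y))\le ny_n$.

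\emph{Cases $n=3,4$.} Here $F$ does not depend on $y$. The listed bound is $F(ny_n,y_n)$.

\emph{Cases $n=5,7$.} If $y\le y_n$, then $F(P,y)\le F(P,y_n)\le\max\{g/20,G(y_n)\}$. For $y\ge y_n$, \eqref{eq:h} gives
\begin{align*}
G'(y)&=h'(y)\Big(2Bh(y)+\frac{vy}{20}-\eta\Big)+\frac v{20}h(y)\\
&\le\frac{h(y)}{12}\Big(0.6v-y\Big(6B+\frac{vy}{20}-\eta\Big)\Big).
\end{align*}
The expression $y(6B+vy/20-\eta)$ increases with $y$. At $y=y_n$ it exceeds $0.145>0.6v$ for $n=5$, and it exceeds $0.128>0.6v$ for $n=7$. So $G$ decreases on $[y_n,1]$. The listed bound is $G(y_n)$.

\emph{Case $n=6$.} We have $\Phi\le0.8A+g/20-\eta\sqrt{6A/\kappa_6}$. This is convex in $A$, and $A\le0.675$ by Theorem~\ref{thm:graham}. The listed bound is the value at $A=0.675$.

\emph{Cases $n=8,9$.} Put $m=B(\pi+3)-\eta>0$. By \eqref{eq:h},
\begin{align*}
G(y)&\le B\pi^2-\eta\pi+\frac g{20}+\frac{\pi v}{20}\,y-\frac m8\,y^2\\
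&\le B\pi^2-\eta\pi+\frac g{20}+\frac2m\Big(\frac{\pi v}{20}\Big)^2,
\end{align*}
which is the listed bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We first replace the covering by a tiling. Take a finite $\delta$-net of the square. The covering splits it into $N$ possibly empty parts of diameter at most $1$, whose convex hulls have total perimeter at most $\Pi$. Among all partitions of the net into $N$ parts of diameter at most $1$, choose one with the least total perimeter. By Theorem~\ref{thm:crw}, its convex hulls have disjoint interiors.

Let $\delta\to0$ and pass to a subsequence along which the hulls converge. Discard the limits with empty interior. The remaining sets still cover the square, and they are convex with disjoint interiors, so they are polygons. We obtain a tiling of the square by at most $N$ convex polygons of diameter at most $1$ and total perimeter at most $\Pi$.

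Repeated reflection in the sides of the square extends this to a tiling of the plane with period $2L$ in both directions. Regard it as a plane graph whose vertices are the corners of the tiles. By convexity all degrees are at least $3$. Split each vertex of larger degree, periodically and preserving planarity, into vertices of degree $3$ joined by edges of length zero. Every tile $T$ now has $n(T)\ge3$ listed vertices. Euler's formula for the torus gives
\begin{equation}\label{eq:euler}
\sum_T(n(T)-6)=0,
\end{equation}
where, here and below, the sum is over one period.

Let $T$ have vertices $z_1,\dots,z_n$, and let $z_j'$ be the end of the third edge at $z_j$. The points $z'_{j+1},z_{j+1},z_j,z'_j$ are four consecutive vertices of the tile on the other side of the edge $z_jz_{j+1}$. Let $R(T)$ be the sum of the areas of these $n$ quadrilaterals. They have diagonals of length at most $1$, so $R(T)\le n/2$.

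By the shoelace formula, $A(T)+R(T)$ is the signed area of the closed polygon $z_1'\dots z_n'$. Each side of this polygon joins two points of one tile, so it has length at most $1$. Hence \eqref{eq:wirt} gives $A(T)+R(T)\le n\kappa_n$, and Lemma~\ref{lem:polygon} applies to $T$.

Each quadrilateral is counted once in $Q$, for the tile that contains it, and once in $R$, for the tile across its middle edge. Thus $\sum_TR(T)=\sum_TQ(T)$. Summing Lemma~\ref{lem:polygon} and using \eqref{eq:euler}, we get
\[
4L^2=\sum_TA(T)\le0.45\cdot4N+0.0756\cdot4\Pi .\qedhere
\]
\end{proof}

\section{Upper bounds on the number of colors}\label{sec:upper}

\subsection{Eleven colors}

We modify Ivanov's $9$-coloring by placing small triangles of new colors at some vertices of the tiling. Such triangles also appear in the $8$-coloring of \cite{CJW}, which was inspired by a coloring of Pegg. For $b>\sqrt3$ they have to be much sparser, so we must deform the hexagons as well.

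\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Let $u_1,u_2,u_3$ be unit vectors with sum zero, and let $\mathcal L$ be the lattice generated by the vectors $(u_i-u_j)/2$. The edges from $a$ to $a+u_k/2$, for $a\in\mathcal L$ and $k=1,2,3$, define a tiling by regular hexagons of diameter $1$. Give two hexagons the same color if they differ by a vector of $3\mathcal L$. This uses nine colors.

Two hexagons of one color are at distance either $\sqrt3$ or at least $7/2$. In the first case they have facing sides $p_0p_1$ and $q_0q_1$, where $q_0-p_0=q_1-p_1$ is a vector of $2\mathcal L$ of length $\sqrt3$, perpendicular to both sides.

The long diagonals of the hexagons join $a\in\mathcal L$ to $a-u_k$. They form four disjoint honeycomb graphs with edges of length $1$, namely $\Gamma_0\ni0$ and $\Gamma_k\ni u_k/2$. Each is invariant under $2\mathcal L$. The points $p_i$ and $q_i$ above are second neighbors in one of these graphs.

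Let $\Lambda=3\mathbb Zu_1+3\mathbb Zu_2\subseteq2\mathcal L$. We \emph{mark} the vertices in the two sets
\[
M_1=\{0,\,u_1/2,\,u_2/2,\,u_3/2\}+\Lambda,\qquad M_2=-u_1-M_1 .
\]
Modulo $\Lambda$, the marked vertices of $\Gamma_0$ are $0$ and $-u_1$, and those of $\Gamma_k$ are $u_k/2$ and $-u_1-u_k/2$. Since $-u_1-u_k$ is congruent modulo $\Lambda$ to one of $u_1,u_2,u_3$, in each graph the marked vertices are the ends of one edge and its translates by $\Lambda$.

Fix one of the four graphs. Choose Cartesian coordinates in which this edge has ends $(\pm\frac12,0)$. Then $\Lambda$ is generated by $(3,0)$ and $(\frac32,\frac{3\sqrt3}2)$, and the vertices modulo $\Lambda$ are $(\pm\frac12,0)$ and $(\pm1,\pm\frac{\sqrt3}2)$. Define a $\Lambda$-periodic vector field $\zeta$ on the vertices by
\[
\zeta(\pm\tfrac12,0)=0,\qquad \zeta(\sigma,\sigma'\tfrac{\sqrt3}2)=(\sigma,\tfrac32\sigma')\quad\text{for }\sigma,\sigma'\in\{-1,1\}.
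\]
Do this in all four graphs, and move every vertex $z$ to $(1+t)z+t\zeta(z)$, where $t>0$ is small. The derivative of $\frac12|q-p|^2$ at $t=0$ is
\[
E(p,q)=|q-p|^2+\langle q-p,\ \zeta(q)-\zeta(p)\rangle .
\]
We need its sign for edges with no marked end and for pairs of second neighbors. Every such pair contains an unmarked vertex, so by symmetry we may take $p=(1,\frac{\sqrt3}2)$.

For the two unmarked neighbors of $p$, the values of $E$ are $-1$ and $2-\frac{3\sqrt3}2$. Both are negative. For the six second neighbors of $p$, the values are
\[
3+3\sqrt3,\qquad \tfrac92+\tfrac{3\sqrt3}4,\qquad \tfrac32+\tfrac{3\sqrt3}4,\qquad\text{and three times }\ 3-\tfrac{3\sqrt3}2 .
\]
All of them exceed $0.4$.

For small $t$ the moved vertices define a periodic tiling by convex hexagons, which keep their colors. At each marked vertex, cut out the triangle spanned by the points at distance $1/50$ along its three edges. Give it color $10$ if the vertex comes from $M_1$, and color $11$ if it comes from $M_2$. A point on a boundary gets the color of any piece containing it. We check that this coloring is proper when $t$ is small.

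What remains of a hexagon is a convex polygon. At $t=0$ all distances between its vertices are less than $1$, except for long diagonals with no marked end. These become shorter for small $t>0$, so the polygon has diameter less than $1$.

Next take two hexagons of one color with facing sides $p_0p_1$ and $q_0q_1$. After the move, $|q_i-p_i|\ge\sqrt3+0.4t/\sqrt3-O(t^2)$. The vector $q_i-p_i$ makes an angle $O(t)$ with the normal of $q_0q_1$. So the hexagons are separated by a strip of width at least $\sqrt3+0.23t-O(t^2)$. Other pairs of hexagons of one color remain at distance greater than $3$.

Finally, the triangles of each new color come in groups of four. A group has diameter at most $\frac{\sqrt3}2+\frac1{25}+O(t)<1$. Different groups are at distance at least $3-\frac{\sqrt3}2-\frac1{25}-O(t)>2$.

By periodicity, one small $t$ satisfies all these conditions. The coloring is then proper for $b=\sqrt3+t/5$.
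\end{proof}

\subsection{A general construction}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
The lower bound is part 1 of Theorem~\ref{thm:lower}. For the upper bound, let $w=b+1$, and let $H$ be a regular hexagon of width $w$ centered at the origin. Its translates by a triangular lattice with minimal distance $w$ tile the plane.

Fix $0<d<1$, and cover $[0,L]^2$ by $\nu(L/d)$ compact convex sets of diameter at most $d$. Choose $x$ uniformly in $[w,L-w]^2$, so that $H+x\subseteq[0,L]^2$. A set $K$ of the covering meets $H+x$ exactly when $x\in K-H$.

The convex set $K-H$ has width at most $w+1$ in the three directions normal to the sides of $H$. Its central symmetrization therefore lies in a regular hexagon of width $w+1$. By the Brunn--Minkowski inequality, $|K-H|\le\frac{\sqrt3}2(b+2)^2$. So the expected number of sets meeting $H+x$ is at most
\[
\frac{\nu(L/d)}{(L-2w)^2}\cdot\frac{\sqrt3}2(b+2)^2 .
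\]
As $L\to\infty$ this tends to $c(b+2)^2/d^2$. For $d$ close to $1$ and $L$ large, it is less than $\lfloor c(b+2)^2\rfloor+1$. Hence some translate of $H$ is covered by at most $c(b+2)^2$ sets of diameter at most $d$.

Give these sets different colors and repeat them along the lattice. Each point receives the color of any one set containing it. Two points of one color are at distance at most $d<1$ or at least $w-d>b$, so the coloring is proper.

It remains to estimate $c$. Proposition~\ref{prop:cover} with $\Pi\le\pi N$ gives $\tau\ge1/(0.45+0.0756\pi)$, so $c>1.259$. The tiling from \cite{HL} gives $\tau\le20/13$, so $c\le10\sqrt3/13$.
\end{proof}

In the $(p,q)$-colorings of \cite{CJW}, the color classes are the cosets of a triangular sublattice in the tiling by regular hexagons of diameter $1$. They include the colorings of Theorem~\ref{thm:square}.

\begin{corollary}\label{cor:nonoptimal}
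For $b\ge3100$, no $(p,q)$-coloring is an optimal coloring of $G_{[1,b]}$.
\end{corollary}
\begin{proof}
In a $(p,q)$-coloring with $k$ colors, the nearest hexagons of one color have centers at distance $\frac{\sqrt3}2\sqrt k$. Each hexagon contains a disc of diameter $\frac{\sqrt3}2$. If the coloring is proper, then $b\le\frac{\sqrt3}2(\sqrt k-1)$. For $b\ge3100$ this gives
\[
k\ge\frac43\Big(b+\frac{\sqrt3}2\Big)^2>\frac{10\sqrt3}{13}(b+2)^2\ge\chi(G_{[1,b]}).\qedhere
\]
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:asym} reduces the growth of $\chi(G_{[1,b]})$, up to an error $O(b)$, to a single covering constant. Any better covering of the plane by sets of diameter $1$ improves the colorings for all large $b$. Conversely, every proper $k$-coloring with $b\ge2$ shows that $c\le k/b^2$. The exact value of $c$ remains open.

The next case of Theorem~\ref{thm:square} is just out of reach. At $b=5\sqrt3/2$, Theorem~\ref{thm:lower} shows that the chromatic number is $35$ or $36$. It would be interesting to know the first $r$ for which $r^2$ colors are not optimal at $b=\frac{\sqrt3}2(r-1)$.

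We have not settled the conjecture from \cite{CJW} that every integer $k\ge7$ equals $\chi(G_{[1,b]})$ for some $b$. Theorem~\ref{thm:exact} confirms it for $k=16$ and $k=25$. Theorem~\ref{thm:asym} with $b=\sqrt{k/c}$ shows that for every $k\ge7$ some value in $[k,\,k+4\sqrt{ck}+4c]$ is attained. The first open cases are still $10$ and $11$. In view of Theorem~\ref{thm:eleven}, we ask whether ten colors suffice for some $b>\sqrt3$.

\end{document}
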